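\documentclass[journal,letterpaper,twoside,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\xxx}{\boldsymbol{x}}
\newcommand{\hxx}{\hat{\boldsymbol{x}}}
\newcommand{\yyy}{\boldsymbol{y}}
\newcommand{\bbb}{\boldsymbol{b}}
\newcommand{\hx}{\hat{x}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\setB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PEP}{\mathrm{PEP}}
\newcommand{\Loss}{\mathsf{L}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{The Exact Worst-Case Asymptotic Loss of Bit-Wise Decoders for Coded Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bit-wise decoder used in bit-interleaved coded modulation is compared with the maximum likelihood decoder over the Gaussian channel at high signal-to-noise ratio. For every square quadrature amplitude modulation (QAM) constellation with the binary reflected Gray code, we determine the largest possible loss in pairwise error probability. It is 1.623~dB for 16-QAM, 3.994~dB for 64-QAM, and 5.373~dB for 256-QAM, and it increases to a finite limit of 7.243~dB. No approximation of the distribution of the L-values is used. The earlier bound of 1.25~dB for 16-QAM, which rests on such an approximation, is shown to fail for the true error probability. The new bounds cannot be improved for linear codes. We also prove the known zero-loss conditions for 16-QAM without approximation and disprove a zero-loss conjecture for 64-QAM.
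\end{abstract}

\begin{IEEEkeywords}
Additive white Gaussian noise, bit-interleaved coded modulation, coded modulation, Gray code, logarithmic likelihood ratio, pairwise error probability, pulse-amplitude modulation.
\end{IEEEkeywords}

\section{Introduction and Motivation}

A coded modulation (CM) signal can be decoded in two ways. The receiver may search for the codeword closest to the observation, as in trellis-coded modulation~\cite{Ungerboeck}. Alternatively, it may compute an L-value for each coded bit and pass these to a binary decoder, as in bit-interleaved coded modulation (BICM)~\cite{Zehavi,Caire}. The first receiver is maximum likelihood (ML). The second is a mismatched decoder~\cite{Mismatch}, but it is the one commonly implemented.

In terms of achievable rates, the cost of bit-wise decoding has been studied at low signal-to-noise ratio (SNR)~\cite{Wideband}, at high SNR~\cite{HighSNR}, and for max-log L-values~\cite{MaxLog}. For a fixed code, the relevant quantity is the pairwise error probability (PEP). Building on~\cite{Stierstorfer,Receivers}, Ivanov, Alvarado, Br\"annstr\"om, and Agrell~\cite{Ivanov} compared the PEPs of the two receivers for Gray-labeled $16$-ary quadrature amplitude modulation (QAM). Their main theorem bounds the asymptotic loss by $1.25$~dB for any two codewords. To our knowledge, it has not been sharpened or extended since.

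Two problems are left open in~\cite{Ivanov}. First, the theorem is derived in the zero-crossing (ZcMod) model~\cite{Lvalues}, which replaces the distributions of the metrics by Gaussian ones, and the authors point out that this model has not been proved asymptotically tight. Second, larger constellations are treated only by simulation and conjecture.

In this paper, we solve both problems. For $M^2$-QAM with the binary reflected Gray code (BRGC) and every $M=2^m\ge4$, we find the exact supremum $\Loss_M$ of the asymptotic loss over all pairs of codewords (Theorem~\ref{th:main} and Table~\ref{tab:loss}). In particular,
\begin{align*}
\Loss_4&=10\log_{10}\frac{5929}{4080}\approx1.623~\text{dB},\\
\sup_M\Loss_M&=10\log_{10}\frac{585}{1417-48\sqrt{741}}\approx7.243~\text{dB}.
\end{align*}
Thus, the ZcMod model is not tight, and the $1.25$~dB bound, although correct within that model, does not hold for the true PEP. Nevertheless, the loss is bounded uniformly in the constellation size. We also show that the zero-loss conditions of~\cite{Ivanov} for $16$-QAM remain valid, whereas the conjecture made there for a $64$-QAM scheme is false.

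The framework and the definition of the loss follow~\cite{Ivanov}. The multiplier in our proof is the high-SNR counterpart of the parameter in the usual Chernoff and saddlepoint analysis of BICM~\cite{Saddle}. The main work is an optimal inequality for a single symbol (Lemma~\ref{lem:key}).

\section{System Model}

\subsection{Coded Modulation Encoder}

An $M^2$-QAM symbol with a product labeling is a pair of $M$-ary pulse amplitude modulation (PAM) symbols. It is therefore enough to study $\setS=\{\pm1,\pm3,\dots,\pm(M-1)\}$, where $M=2^m\ge4$. We write $n=M/4$. A binary code $\setB\subset\{0,1\}^{mN}$ is mapped, $m$ bits at a time, to a CM code $\setX\subset\setS^N$. An interleaver, if present, is regarded as part of $\setB$. The channel output is $Y[k]=x[k]+Z[k]$, where the $Z[k]$ are independent zero-mean Gaussian variables with variance $\sigma^2$.

We index the bits of the BRGC by their \emph{widths} $h\in\{2,4,8,\dots,M\}$. For $|y|\le M$, let
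\begin{equation}
b_h(y)=\begin{cases}1,&\dist(y+M,4h\ZZ)>h,\\0,&\text{otherwise.}\end{cases}
\end{equation}
The label of $s\in\setS$ is $[b_M(s),\dots,b_4(s),b_2(s)]$. The \emph{boundaries} of bit $h$ are the points $y\in[-M,M]$ for which $y+M$ is an odd multiple of $h$. Thus, bit $M$ is the sign, and bit $2n$ has the boundaries $\pm2n$. A bit $h\le n$ changes at the odd multiples of $h$ and is symmetric about every multiple of $2n$.

Permuting or complementing bit positions does not change the PEP of two given symbol sequences. The pairwise results below hence apply to all such variants of the BRGC, which for $M=4$ are all the Gray labelings.

\subsection{Symbol-Wise Decoder}

The symbol-wise decoder (S-DEC) selects the codeword nearest to the observation. If $\xxx$ is sent, it prefers $\hxx\ne\xxx$ with probability $\PEP^\setX=\mathrm{Q}(a^\setX/\sigma)$, where
\begin{equation}
a^\setX(\xxx,\hxx)=\tfrac12\|\xxx-\hxx\|.
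\end{equation}

\subsection{Bit-Wise Decoder}

The bit-wise decoder (B-DEC) uses the max-log L-values
\begin{equation}
L_h(y)=\frac{1}{2\sigma^2}\Big[\min_{s:\,b_h(s)=0}(y-s)^2-\min_{s:\,b_h(s)=1}(y-s)^2\Big]
\end{equation}
and maximizes $\sum_k\sum_h b_h(x[k])L_h(Y[k])$ over the code. Exact L-values are treated in Sec.~\ref{sec:exact}. The symbol metric difference (SMD)
\begin{equation}
\Lambda_{x,\hx}(y)=2\sigma^2\sum_h\big(b_h(x)-b_h(\hx)\big)L_h(y)
\end{equation}
does not depend on $\sigma$. It satisfies $\Lambda_{x,\hx}=\Lambda_{x,x'}+\Lambda_{x',\hx}$ and $\Lambda_{-x,-\hx}(-y)=\Lambda_{x,\hx}(y)$. The PEP of the B-DEC is $\PEP^\setB=\Pr\{\Delta(\boldsymbol{Y})<0\}$, where
\begin{equation}
\Delta(\yyy)=\sum_{k=1}^N\Lambda_{x[k],\hx[k]}(y[k]).
\end{equation}

\section{Symbol vs.\ Bit Decoder}

\subsection{Structure of the SMDs}

Let $r(t)$ be the distance from $t$ to the nearest odd integer, and let $G$ be the odd function given by
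\begin{equation}
G(t)=(t+1)^2-r(t)^2,\qquad t\ge0.
\end{equation}
For $k=1,2,\dots$, it is linear with slope $4k$ on $[2k-2,2k]$. Hence, $G$ is increasing, and it is convex and superadditive on $[0,\infty)$. For $t\ge0$,
\begin{equation}\label{eq:G}
t(t+2)\le G(t)\le\min\{(t+1)^2,\,t(t+4)\},
\end{equation}
with equality on the left when $t$ is even. Let $t_h(y)$ be the distance from $y$ to the nearest boundary of bit $h$, and let $T_H$ be the part of $\Lambda_{x,\hx}$ that comes from the bits $h\le H$.

\begin{lemma}\label{lem:smd}
Let $|y|\le M$, and let $H\le n$ be a power of two.
\begin{enumerate}
\item[(a)] A bit $h$ in which $x$ and $\hx$ differ contributes $G(t_h(y))$ to $\Lambda_{x,\hx}(y)$ if $b_h(y)=b_h(x)$, and $-G(t_h(y))$ otherwise.
\item[(b)] $\sum_{h\le H}G(t_h(y))\le2H^2$.
\item[(c)] Let $x$, $\hx$, and $y$ be at distances $\alpha+1$, $\beta+1$, and $u$ from $4H\ZZ$. Let $\alpha_*$ be the largest width not exceeding $\min\{\alpha,H\}$, or zero if there is none, and define $\beta_*$ in the same way. Then the negative terms of $T_H(y)$ add up to at least
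\[
-2\alpha_*^2-G(\min\{\beta_*,u/2\}).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The nearest points with bit $h$ equal to and different from $b_h(y)$ are at distances $r(y)$ and $t_h(y)+1$. The boundaries are even integers, so $r(y)=r(t_h(y))$, which gives (a). Part (b) follows from $t_h\le h$ and $\sum_{h\le H}h(h+2)\le2H^2$, the latter by induction on $H$.

For (c), a negative term has $b_h(y)=b_h(\hx)\ne b_h(x)$. If $b_h(x)=1$, then $h\le\alpha_*$, and by (b) such terms have total magnitude at most $2\alpha_*^2$. Otherwise, $b_h(y)=b_h(\hx)=1$ and $h\le\beta_*$. The numbers $u_h=\dist(y,4h\ZZ)$ satisfy $u_{h/2}=u_h-2t_h(y)b_h(y)$. For $\beta_*>0$, telescoping gives
\[
\sum_{h\le\beta_*}t_h(y)b_h(y)\le u_{\beta_*}/2\le\min\{\beta_*,u/2\}.
\]
Superadditivity of $G$ completes the proof.
\end{IEEEproof}

\subsection{Pairwise Error Probability Analysis}

We define the distance of the B-DEC as
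\begin{equation}
a^\setB(\xxx,\hxx)=\inf\{\|\yyy-\xxx\|:\Delta(\yyy)<0\}.
\end{equation}

\begin{lemma}\label{lem:pep}
For any $\xxx\ne\hxx$, $\lim_{\sigma\to0}-2\sigma^2\ln\PEP^\setB=(a^\setB)^2$.
\end{lemma}

\begin{IEEEproof}
An error requires $\|\boldsymbol{Z}\|\ge a^\setB$, and for fixed $N$ this event has exponent $(a^\setB)^2$. Conversely, $\{\Delta<0\}$ is open and contains $\hxx$. Integrating the Gaussian density over a small ball around any of its points $\yyy$ shows that the exponent is at most $\|\yyy-\xxx\|^2$.
\end{IEEEproof}

The asymptotic SNR loss of the B-DEC is therefore
\begin{equation}
\Loss(\xxx,\hxx)=20\log_{10}\frac{a^\setX(\xxx,\hxx)}{a^\setB(\xxx,\hxx)}.
\end{equation}
For a multiplier $c>0$, let
\begin{equation}
\Psi_{x,\hx}(y)=(y-x)^2+c\Lambda_{x,\hx}(y).
\end{equation}
We call $(c,\rho)$ \emph{admissible} for $M$-PAM if
\begin{equation}\label{eq:adm}
\Psi_{x,\hx}(y)\ge\rho\,(x-\hx)^2/4
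\end{equation}
for all $x,\hx\in\setS$ and all real $y$. Summing over the positions then gives
\begin{equation}\label{eq:sum}
\|\yyy-\xxx\|^2\ge\rho\,(a^\setX)^2-c\Delta(\yyy),
\end{equation}
so that $\Loss(\xxx,\hxx)\le-10\log_{10}\rho$ for every pair of codewords.

\begin{table}
\centering
\caption{Lower bounds for $4$-PAM and $0<c<1$}
\label{tab:four}
\begin{tabular}{|c|c|c|}
\hline
$(x,\hx)$ & Bound on $\Lambda_{x,\hx}(y)$ & Bound on $\Psi_{x,\hx}(y)$\\\hline
$(1,3)$ & $\min\{8-4y,\,8+4y\}$ & $4c(1-c)$\\\hline
$(3,1)$ & $4y-8$ & $4c(1-c)$\\\hline
$(1,-1)$ & $\min\{4y,\,8y+8\}$ & $4c(1-c)$\\\hline
$(3,-3)$ & $\min\{4y,\,8y+8\}$ & $4c(3-c)$\\\hline
$(3,-1)$ & $8y-8$ & $16c(1-c)$\\\hline
$(1,-3)$ & $\min\{8,\,8y+8,\,12y+16\}$ & $4c\min\{2,\,4-4c,\,7-9c\}$\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:four}
For $4$-PAM and $0<c<1$, the bounds in Table~\ref{tab:four} hold. Hence, $(c,\rho)$ is admissible if
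\[
\rho\le\min\{2c,\ 4c(1-c),\ \tfrac49c(3-c),\ c(7-9c)\}.
\]
\end{lemma}

\begin{IEEEproof}
By symmetry, we may take $x>0$. When the signs differ, the sign bit contributes $4y$ for $|y|\le2$, $8y-8$ for $y\ge2$, and $8y+8$ for $y\le-2$. When the other bit differs, it contributes $8-4|y|$ if $x=1$ and $4|y|-8$ if $x=3$. This gives the second column. For an affine function $\ell$ with slope $\ell'$, the minimum of $(y-x)^2+c\ell(y)$ is $c\ell(x)-(c\ell')^2/4$. This gives the third column.
\end{IEEEproof}

\subsection{Failure of the Zero-Crossing Approximation}

For $4$-PAM, let $\omega(\xxx,\hxx)$ count once each position where the labels differ in one bit, and four times each position where they differ in both. Let $w_c$ be the number of positions with $\{x[k],\hx[k]\}=\{-3,3\}$. The ZcMod model predicts $(a^\setB)^2=(\omega+2w_c)^2/\omega$~\cite[proof of Th.~1]{Ivanov}. Consider
\[
\xxx=[3,3,3,1],\qquad\hxx=[-3,-3,-3,-3].
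\]
Here, $(a^\setX)^2=31$, and the prediction is $169/7\approx24.1$. However, at $\yyy=[\frac53,\frac53,\frac53,-3]$ we have $\Delta=3\cdot\frac{20}{3}-20=0$, and $\Delta$ becomes negative when $y[4]$ is decreased. Hence, $(a^\setB)^2\le\|\yyy-\xxx\|^2=64/3$. Table~\ref{tab:four} with $c=2/3$ shows that equality holds. The loss is thus
\[
10\log_{10}(93/64)\approx1.62~\text{dB}.
\]
The model fails because the dominant error event uses the piece $12y+16$ of $\Lambda_{1,-3}$, and not the piece $8y+8$ that crosses zero.

\subsection{An Optimal Inequality for a Single Symbol}

Let $\rho_4=4080/5929$. For $M=4n\ge8$, let $W(y)=G(y)+G(y-n)$ and
\begin{equation}\label{eq:rho}
\rho_M=\min_{n\le y\le2n}\frac{32(2n+1-y)^2+25W(y)}{288n^2+9W(y)}.
\end{equation}
We also define $c(\rho)=(25-9\rho)/32$ and
\begin{equation}\label{eq:A}
A_n(c)=\min_{n\le y\le2n}\big\{(2n+1-y)^2+cW(y)\big\}.
\end{equation}
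Then $\rho_M$ is the unique solution of $A_n(c(\rho))=9n^2\rho$.

\begin{lemma}\label{lem:rho}
The sequence $\rho_M$, $M\ge8$, decreases strictly from $\rho_8=61/153$ to the limit
\[
\rho_\infty=(1417-48\sqrt{741})/585\approx0.18868.
\]
For $n\ge4$,
\begin{equation}\label{eq:two}
0.183n+0.38\le n\rho_M\le0.192n+0.4.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $n=2$, $W(y)=12y-16$ on $[2,4]$, and the minimum in~\eqref{eq:A} is at $y=2$ when $c\ge1/2$. This gives $\rho_8$. By~\eqref{eq:G} for $t\ge1/4$, and directly for $t<1/4$, we have $G(2t)\le4G(t)$. Doubling the minimizer in~\eqref{eq:A} therefore gives $A_{2n}(c)<4A_n(c)$, so $\rho_{2M}<\rho_M$.

For $n\ge4$, the choice $y=n$ in~\eqref{eq:rho} yields
\[
\rho_M\le\frac{57n^2+114n+32}{297n^2+18n}\le0.192+\frac{0.4}{n}.
\]
Hence, $c=c(\rho_M)$ lies in $[0.699,25/32]$. On $[n,2n]$, we have $W(y)=(y+1)^2+(y+1-n)^2-2r(y)^2$. Without the last term, the unconstrained minimum in~\eqref{eq:A} equals
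\[
9n^2F(c)+\frac{c(12n+8)}{1+2c},\qquad F(c)=\frac{c(5+c)}{9(1+2c)},
\]
and for large $n$ it is attained in $[n,2n]$. Since $r^2\le1$ and $8/(1+2c)\ge2$, we obtain
\[
F(c)+\frac{4c}{3n(1+2c)}\le\rho_M\le F(c)+O(1/n).
\]
With $c\ge0.699$, this proves the lower bound in~\eqref{eq:two}. It also shows that the limit solves $\rho=F(c(\rho))$, i.e., $65c^2-13c-25=0$, which gives $\rho_\infty$.
\end{IEEEproof}

\begin{lemma}\label{lem:key}
For $M\ge8$ and $\rho_\infty\le\rho\le\rho_M$, the pair $(c(\rho),\rho)$ is admissible for $M$-PAM.
\end{lemma}

\begin{IEEEproof}
Write $c=c(\rho)$. By Lemma~\ref{lem:rho},
\begin{equation}\label{eq:b1}
\begin{gathered}
2/3\le c\le0.7282,\qquad0.188\le\rho\le0.399,\\
n\rho\le0.192n+0.42,
\end{gathered}
\end{equation}
and, if $n\ge4$,
\begin{equation}\label{eq:b2}
c\ge0.699,\qquad\rho\le0.292,\qquad n\rho\le0.192n+0.4.
\end{equation}
These bounds are used throughout. Moreover, $\rho\le c(7-9c)$, because $c(7-9c)-(25-32c)/9$ is concave and positive at $c=2/3$ and $c=0.7282$. By Lemma~\ref{lem:four}, $(c,\rho)$ is admissible for $4$-PAM. As $\rho_M$ decreases, we may assume by induction that it is admissible for $(M/2)$-PAM. We verify~\eqref{eq:adm} in five steps.

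\step{Step 1: $|y|\ge M-1$.}
By symmetry, let $y=s-\xi$, where $s=-(M-1)$ and $\xi\ge0$. Let $h_1>\dots>h_l$ be the widths of the ones in the label of a point $s+\delta\in\setS$. Then
\[
R(\delta)\triangleq\Lambda_{s,s+\delta}(y)=\sum_{i=1}^l(h_i^2+2h_i\xi).
\]
The reflection rule of the BRGC gives $\delta=2(h_1-h_2+h_3-\cdots)$, where $h_{l+1}=1$ is appended if $l$ is odd. Each consecutive pair $(h,h')$ in this sum has $h'\le h/2$ and contributes $\delta'=2(h-h')\ge h$. Thus, $h+h'\le3\delta'/2$ and $h^2+h'^2\le5\delta'^2/4$. Together with $\delta\le2h_1$, this gives
\[
\delta^2/4\le R(\delta)\le5\delta^2/4+3\delta\xi.
\]
For $x=s+\delta$ and $\hx=s+\hat\delta$, it follows that
\begin{align*}
\Psi_{x,\hx}(y)&=(\delta+\xi)^2-cR(\delta)+cR(\hat\delta)\\
&\ge(\delta+\xi)^2-3c\delta(\delta+\xi)+\tfrac74c\delta^2+\tfrac14c\hat\delta^2\\
&\ge\tfrac14c(7-9c)\delta^2+\tfrac14c\hat\delta^2\ge\tfrac14\rho(\delta-\hat\delta)^2.
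\end{align*}
From now on, $|y|\le M-1$, so Lemma~\ref{lem:smd} applies.

\step{Step 2: Pairs in a smaller constellation.}
By symmetry, let $x>0$. If $\hx>0$, the SMD is even in $y$, so we may take $y\ge0$. There, it equals the SMD of the $(M/2)$-PAM formed by the positive points, and induction applies.

Now let $x=p$ and $\hx=-q$ with $p,q>0$, and abbreviate $\Psi=\Psi_{p,-q}$. We have
\begin{equation}\label{eq:dec}
\Lambda_{p,-q}(y)=G(y)+\varepsilon G(2n-|y|)+T_n(y),
\end{equation}
where $\varepsilon=1$ if $p<2n<q$, $\varepsilon=-1$ if $q<2n<p$, and $\varepsilon=0$ otherwise. The function $T_n$ is symmetric about $0$ and $\pm2n$. For $0\le u\le2n$, we have $G(2n+u)-G(2n-u)=4u(2n+1)$, and hence
\begin{multline}\label{eq:rp}
\Psi(2n+u)-\Psi(2n-u)\\=4u[2n-p+c(2n+1)]-2c\varepsilon G(u),
\end{multline}
\begin{multline}\label{eq:rm}
\Psi(-2n-u)-\Psi(-2n+u)\\=4u[2n+p-c(2n+1)]-2c\varepsilon G(u).
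\end{multline}
If $p,q<2n$, both differences are nonnegative, so we may take $|y|\le2n$. There, the SMD equals that of the $(M/2)$-PAM formed by the central points, and induction applies again.

\step{Step 3: $p,q>2n$.}
For $t\ge0$, \eqref{eq:G} gives $\Psi(-t)-\Psi(t)=4pt-2cG(t)\ge0$. We may therefore take $y\ge0$, in which case
\begin{align*}
(y-p)^2+cG(y)&\ge(y-p)^2+c(y+1)^2-c\\
&\ge0.4(p+1)^2-0.73.
\end{align*}
By Lemma~\ref{lem:smd}(b), $T_n\ge-2n^2$. If $p$ and $q$ are on the same side of $3n$, they agree in bit $n$, and $T_n\ge-n^2/2$. Since $q\le2p$, the function $0.4(p+1)^2-\rho(p+q)^2/4$ increases with $p$. It thus suffices to check the smallest $p$ and the largest $q$. For the cases $p,q<3n$, $p,q>3n$, and $q<3n<p$, the resulting conditions are
\begin{align*}
1.235n^2+3.2n+0.87&\ge6.25\rho n^2,\\
3.235n^2+4.8n+0.87&\ge12.25\rho n^2,\\
2.14n^2+4.8n+0.87&\ge9\rho n^2,
\end{align*}
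respectively. All three follow from~\eqref{eq:b1}.

In the remaining case, $p=2n+1+\alpha$ and $q=4n-1-\beta$ with $0\le\alpha,\beta\le n-2$. By~\eqref{eq:rp}, we may take $0\le y\le2n$, where bits $M$ and $n$ together contribute $W(y)$. On $[0,n]$, $W(y)=(n+2)(2y-n)$, and in this step we extend $W$ to $y<0$ by the same formula. The slope of $W$ is then at least $2n+4$ everywhere. The function $P(y)=(2n+1-y)^2+cW(y)$ decreases for $y\le n$, since $c(2n+4)\le2n+2$. Hence, $P\ge A_n(c)\ge9n^2\rho_M$ on $(-\infty,2n]$, where we used $c\ge c(\rho_M)$. It follows that
\begin{align*}
\Psi(y)&\ge P(y-\alpha)+c(2n+4)\alpha+cT_{n/2}(y)\\
&\ge9n^2\rho_M+c(n+4)\alpha-c(n/2+2)\beta,
\end{align*}
because $T_{n/2}\ge-n\alpha-(n/2+2)\beta$ by Lemma~\ref{lem:smd}(c). On the other hand,
\[
\tfrac14(p+q)^2=\tfrac14(6n+\alpha-\beta)^2\le9n^2+\tfrac{13}4n\alpha-\tfrac{11}4n\beta.
\]
If $n=2$, then $\alpha=\beta=0$. If $n\ge4$, then~\eqref{eq:two} gives $c(n+4)\ge\frac{13}4n\rho_M$ and $c(n/2+2)\le\frac{11}4n\rho_M$. In both cases, $\Psi\ge\rho_M(p+q)^2/4$.

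\step{Step 4: $p<2n<q$.}
Let $q'=4n-q$. The points $\pm q'$ agree with $-q$ in all bits $h\le n$, and the pairs $(p,\pm q')$ are covered by Step~2.

\step{4a) $-n/2\le y\le0$.}
Here, $\Psi(y)=\Psi_{p,-q'}(y)+cG(2n-|y|)$. Since
\begin{align*}
\tfrac14[(p+q)^2-(p+q')^2]&=(p+2n)(q-2n)\\
&\le(4n-1)(2n-1),
\end{align*}
it suffices that $c(2.25n^2+3n)\ge\rho(4n-1)(2n-1)$. For $n=2$, this reads $15c\ge21\rho$, which holds. For $n\ge4$, the left side is at least $1.57n^2+2.09n$, and the right side is at most $1.536n^2+2.05n$.

\step{4b) $y\ge0$.}
By~\eqref{eq:G}, the difference~\eqref{eq:rp} is nonnegative, so let $y=n+z$ with $|z|\le n$. Then
\begin{align}
\Psi(y)&=\Psi_{p,q'}(y)+c[G(y)+G(2n-y)]\notag\\
&\ge\Psi_{p,q'}(y)+2cn(n+2)+2cz^2.\label{eq:4b}
\end{align}
Write $p=2n-1-\alpha$ and $q=4n-1-\beta$. Since $\Psi_{p,q'}\ge\rho(p+q-4n)^2/4$, it suffices that
\[
c(n+2)\ge\rho(4n-2-\alpha-\beta).
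\]
This holds for $n=2$. It also holds if $n\ge4$ and $\alpha+\beta\ge n/4$, because
\[
32[c(n+2)-\rho(\tfrac{15}4n-2)]=25n+50-\rho(129n-46)>0.
\]

Suppose that $n\ge4$ and $\alpha+\beta<n/4$. Then $p-n\ge3n/4\ge3$, and $p$ and $q'$ differ only in bit $n$ and in bits $h\le n/8$. Hence, $\Lambda_{p,q'}(y)\ge G(z)-n^2/32$. We also have
\[
(p-n-z)^2+2cz^2+cG(z)\ge\tfrac23(p-n)^2.
\]
For $z\ge0$, this follows from $G(z)\ge z^2$ and $3c\ge2$, and for $z<0$ from $G(z)\ge-z^2-4|z|$. Now~\eqref{eq:4b} gives
\[
\Psi\ge\tfrac38n^2+c\big(\tfrac{63}{32}n^2+4n\big)\ge1.75n^2+2.79n,
\]
whereas $\rho(p+q)^2/4\le\rho(3n-1)^2\le1.728n^2+2.45n$.

\step{4c) $y=-t$ with $t\ge n/2$: reduction to $p=1$.}
Let $\alpha=p-1$. Lemma~\ref{lem:smd}(c) with $H=n$ gives $\Lambda_{p,1}\ge-2\alpha\alpha_*$, where $\alpha_*\le\min\{\alpha,n\}$. Therefore,
\[
\Psi_{p,-q}(y)-\Psi_{1,-q}(y)\ge\alpha(n+2+\alpha-2c\alpha_*).
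\]
The right sides of~\eqref{eq:adm} for these two pairs differ by at most $\rho\alpha(8n+\alpha)/4$. Since $2c-1+\rho/4=(9-5\rho)/16\in(0,0.51)$,
\[
n+2+\alpha-2c\alpha_*-\tfrac{\rho}{4}(8n+\alpha)\ge0.49n+2-2n\rho>0.
\]
It is thus enough to treat $p=1$. In that case, $\Psi=V(t)+cT_n(y)$, where
\[
V(t)=(t+1)^2-cG(t)+cG(2n-t).
\]

\step{4d) $p=1$, and $q>3n$ or $t\notin(n,3n)$.}
Bit $n$ contributes a nonnegative term, so $\Psi\ge V(t)+cT_{n/2}(y)$. For $t\le2n$,
\begin{align*}
V(t)&=(1-c)(t+1)^2+c(2n+1-t)^2\\
&\ge4c(1-c)(n+1)^2\triangleq V_0.
\end{align*}
For $2n\le t\le4n-1$, $V(t)$ is at least the concave function $(1-c)(t+1)^2-c(t+1-2n)^2$, whose values at the endpoints are
\[
V_1=(1-c)(2n+1)^2-c,\qquad V_2=(16-20c)n^2.
\]
If $n=2$, then $T_{n/2}=0$, and each of $36c(1-c)$, $25-26c$, and $64-80c$ exceeds $16\rho=16(25-32c)/9$, as required.

Let $n\ge4$. Then $V_1-V_0\ge8(1-c)-c>0$ and $V_2\ge1.4n^2\ge V_0$, so $V\ge V_0$. By Lemma~\ref{lem:smd}(c), $T_{n/2}\ge-h(h+2)$, where $h=\beta_*\le n/2$ and $q+1\le4n-h$. It remains to show that
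\[
V_0\ge\rho(4n-h)^2/4+ch(h+2).
\]
By convexity, it suffices to check $h=0$ and $h=n/2$. We use $4c(1-c)\ge0.7+0.48\rho$, which holds at $\rho=0.188$ and $\rho=0.292$, and by concavity in between. For $h=0$,
\[
V_0\ge0.79(n+1)^2\ge0.768n^2+1.6n\ge4\rho n^2.
\]
For $h=n/2$, the difference of the two sides is at least
\begin{multline*}
0.7(n+1)^2-0.7282(n^2/4+n)-n\rho(2.5825n-0.96)\\
\ge0.022n^2-0.177n+1.08>0.
\end{multline*}

\step{4e) $p=1$, $q<3n$, and $n<t<3n$.}
With $u=|t-2n|$, we have $\Psi=f+cT_{n/2}(y)$, where $f=V(t)-cG(n-u)$. Let
\begin{align*}
K&=(2n+1)^2-c(5n^2+6n)\\
&=[(3+45\rho)n^2+(54\rho-22)n+32]/32.
\end{align*}
We claim that
\begin{equation}\label{eq:f}
f\ge K-c+c\,r(u)^2+\mu u+(1-c)u^2,
\end{equation}
where $\mu=\min\{(6c-4)n+6c-2,\ (1-c)(4n+2)\}$. For $t\le2n$, expanding $f$ gives equality with the first entry of this minimum in place of $\mu$. For $t\ge2n$, the inequality $G(u)+G(n-u)\le G(n)$ gives the bound with the second entry.

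If $q=2n+1$, then $T_{n/2}=0$. Since $\mu\ge2c$ and $r(u)^2\ge1-2u$, we obtain $\Psi\ge K$. This suffices, because
\[
32[K-\rho(n+1)^2]=(n-2)[(3+13\rho)n-16(1-\rho)]\ge0.
\]

Otherwise, $n\ge4$, and there is a width $h\le n/2$ with $h<q-2n<2h$. We must show that $\Psi\ge\rho(n+h)^2$. Let $v=\max\{h-u,0\}$. If $v>0$, bit $h$ contributes $G(v)$ to $T_{n/2}$. By Lemma~\ref{lem:smd}(c), the negative terms add up to at least $-G(u/2)\ge-(u/2+1)^2$. Using $1-c\ge c/4$ and $\mu-c\ge0.19n+1.39$ in~\eqref{eq:f}, we get
\begin{equation}\label{eq:last}
\Psi\ge K-2c+(0.19n+1.39)u+cv(v+2).
\end{equation}
If $h\le n/4$, then $n\ge8$ and
\[
32\big[K-2c-\tfrac{25}{16}\rho n^2\big]=3n^2-22n-18-\rho(5n^2-54n-18).
\]
This equals $130\rho-2>0$ for $n=8$. For $n\ge16$, we have $\rho\le0.22$, and it is at least $1.9n^2-22n-18>0$.

If $h=n/2$, then $u\ge n/2-v$, and~\eqref{eq:last} gives
\begin{align*}
\Psi&\ge K-2c+(0.19n+1.39)n/2+0.699v^2-0.19nv\\
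&\ge K-2c+0.082n^2+0.69n.
\end{align*}
Consequently,
\begin{align*}
32\big[\Psi-\tfrac94\rho n^2\big]&\ge5.624n^2-18-n\rho(27n-54)\\
&\ge0.44n^2-0.432n+3.6>0.
\end{align*}

\step{Step 5: $q<2n<p$.}
By~\eqref{eq:rm}, we may take $y\ge-2n$. Shift $x$, $\hx$, and $y$ by $-2n$, and let $y'=y-2n$. The shift preserves $y-x$, $x-\hx$, and $T_n$. It does not increase the first two terms of~\eqref{eq:dec}, since
\[
G(y)+G(|y|-2n)\ge G(2n-|y'|)+G(y').
\]
The shifted pair is covered by Steps~1 and~4. This completes the induction.
\end{IEEEproof}

\subsection{Asymptotic Pairwise Loss}

We can now determine the worst-case loss.

\begin{theorem}\label{th:main}
For $M$-PAM with the BRGC and any $M=2^m\ge4$,
\[
\sup_{N\ge1}\ \max_{\xxx\ne\hxx\in\setS^N}\Loss(\xxx,\hxx)=\Loss_M\triangleq-10\log_{10}\rho_M,
\]
where $\rho_4=4080/5929$ and $\rho_M$ is given by~\eqref{eq:rho} for $M\ge8$. The sequence $\Loss_M$ increases strictly to $-10\log_{10}\rho_\infty\approx7.243$~dB.
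\end{theorem}

\begin{IEEEproof}
Let $c=51/77$ for $M=4$ and $c=c(\rho_M)$ for $M\ge8$. By Lemmas~\ref{lem:four} and~\ref{lem:key}, $(c,\rho_M)$ is admissible, so~\eqref{eq:sum} gives the upper bound.

For the lower bound, we exhibit two triples $(x,\hx,y)$ with equality in~\eqref{eq:adm} and with SMDs $\Lambda_1>0>\Lambda_2$. For $M=4$, take
\[
(3,\,-3,\,3-2c),\qquad(1,\,-3,\,1-6c).
\]
Their SMDs are $12-8c$ and $28-72c$. The values of $\Psi$ are $4c(3-c)=9\rho_4$ and $4c(7-9c)=4\rho_4$.

For $M\ge8$, let $y^*$ attain the minimum in~\eqref{eq:A}, and take
\begin{equation}\label{eq:triples}
(2n+1,\,1-M,\,y^*),\qquad(9-M,\,3-M,\,4-M).
\end{equation}
In the first triple, the labels differ in bits $M$ and $n$. Thus, $\Lambda_1=W(y^*)$ and $\Psi=9n^2\rho_M$. In the second, they differ in bits $8$, $4$, and $2$. Thus, $\Lambda_2=-G(4)-G(2)=-32$ and $\Psi=25-32c=9\rho_M$.

Form $\xxx$, $\hxx$, and $\yyy$ from $w$ copies of the first triple and $\lfloor w\Lambda_1/|\Lambda_2|\rfloor+1$ copies of the second. Then $\Lambda_2\le\Delta(\yyy)<0$, and~\eqref{eq:sum} holds with equality. Hence,
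\[
(a^\setB)^2\le\rho_M(a^\setX)^2+c|\Lambda_2|,
\]
and the loss tends to $\Loss_M$ as $w\to\infty$. The last statement follows from Lemma~\ref{lem:rho} and $\rho_4>\rho_8$.
\end{IEEEproof}

Table~\ref{tab:loss} lists the first values. The minimizers $y^*$ can be checked from the one-sided derivatives of the convex function in~\eqref{eq:A}.

\begin{table}
\centering
\caption{Exact worst-case loss for $M^2$-QAM with the BRGC}
\label{tab:loss}
\begin{tabular}{|c|c|c|c|}
\hline
$M$ & $y^*$ & $\rho_M$ & $\Loss_M$ [dB]\\\hline
$4$ & -- & $4080/5929$ & $1.623$\\\hline
$8$ & $2$ & $61/153$ & $3.994$\\\hline
$16$ & $4$ & $175/603$ & $5.373$\\\hline
$32$ & $17-12c$ & $(8\sqrt{71449}-2119)/81$ & $6.208$\\\hline
$64$ & $18$ & $205/963$ & $6.719$\\\hline
$\infty$ & -- & $(1417-48\sqrt{741})/585$ & $7.243$\\\hline
\end{tabular}
\end{table}

\begin{remark}
No bound independent of $M$ holds for all Gray labelings. Shift the BRGC cyclically so that the all-zero label goes to the last point. The two outermost points then differ only in bit $2$, which changes between the second and third points. For this pair, $a^\setB\le3$ and $a^\setX=M-1$.
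\end{remark}

\section{Asymptotic Loss for Codes}

By the union bound, the pairs at minimum distance determine the exponent of the word error probability. As in~\cite{Ivanov}, the loss of a code is therefore
\begin{equation}
\Loss(\setB)=20\log_{10}\frac{\min_{\xxx\ne\hxx\in\setX}a^\setX(\xxx,\hxx)}{\min_{\xxx\ne\hxx\in\setX}a^\setB(\xxx,\hxx)}.
\end{equation}

\subsection{Any Linear Code}

\begin{corollary}
For $M$-PAM with the BRGC, every code satisfies $\Loss(\setB)\le\Loss_M$. The supremum over linear codes equals $\Loss_M$.
\end{corollary}

\begin{IEEEproof}
The bound is immediate from Theorem~\ref{th:main}. Let $\xxx$ and $\hxx$ be as in its proof, with labels $\bbb$ and $\hat\bbb$. For $M=4$, $\hat\bbb=\boldsymbol{0}$, and the code $\{\boldsymbol{0},\bbb\}$ has a loss of at least $\Loss(\xxx,\hxx)$.

For $M\ge8$, append $J$ copies of the symbol $M-1$ to both words, which changes neither of their distances. Take the code $\{\boldsymbol{0},\bbb,\hat\bbb,\bbb\oplus\hat\bbb\}$. Every pair other than $\{\bbb,\hat\bbb\}$ and $\{\boldsymbol{0},\bbb\oplus\hat\bbb\}$ differs in all the appended positions. The symbols of $\{\boldsymbol{0},\bbb\oplus\hat\bbb\}$ are $6n$ and $10$ apart in the two types of positions in~\eqref{eq:triples}, compared with $6n$ and $6$ for $\{\bbb,\hat\bbb\}$. For large $J$, the minimum of $a^\setX$ is thus attained by $(\xxx,\hxx)$, and $\Loss(\setB)\ge\Loss(\xxx,\hxx)$.
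\end{IEEEproof}

\subsection{Codes with Zero Loss}

The hypotheses of \cite[Th.~2, Th.~3, and Cor.~2]{Ivanov} all provide a codeword made of inner points. The next theorem shows that these results hold for the true PEP. The translation argument is from~\cite{Ivanov}, and the new ingredient is Table~\ref{tab:four}.

\begin{theorem}
For $4$-PAM with any Gray labeling, $\Loss(\setB)=0$ whenever $\setB$ is linear and $\setX$ contains a word $\xxx_0\in\{\pm1\}^N$.
\end{theorem}

\begin{IEEEproof}
With $c=1/2$, Table~\ref{tab:four} gives $\Psi\ge1$ if the labels differ in one bit and $\Psi\ge4$ if they differ in both. Hence, $(a^\setB)^2\ge\omega$ for every pair, and clearly $(a^\setX)^2\ge\omega$. Choose a pair that minimizes $\omega$, and add its binary difference to the label of $\xxx_0$ to obtain a codeword $\xxx_1$. Since $\xxx_0$ consists of inner points, $a^\setX(\xxx_0,\xxx_1)^2=\min\omega$. For this pair, $\Delta$ vanishes at the midpoint and decreases strictly towards $\xxx_1$. Thus, $a^\setB(\xxx_0,\xxx_1)^2\le\min\omega$, and the two minimum distances are equal.
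\end{IEEEproof}

\section{Extensions}

\subsection{Flat Fading Channels}

Let $Y[k]=\eta[k]x[k]+Z[k]$, with nonzero gains known to the receiver. The substitution $y[k]=\eta[k]y'[k]$ multiplies both sides of~\eqref{eq:adm} at position $k$ by $\eta[k]^2$. The bound $\Loss(\xxx,\hxx)\le\Loss_M$ therefore holds for each fixed channel realization. We make no claim about the PEP averaged over the fading, to which deep fades contribute at every SNR.

\subsection{Exact L-Values}\label{sec:exact}

An exact L-value differs from its max-log version by at most $\ln(M/2)$. Using exact L-values hence changes $\Delta$ by at most $\epsilon=2\sigma^2mN\ln(M/2)$, which vanishes with $\sigma$. By~\eqref{eq:sum}, an error or a tie requires $\|\boldsymbol{Z}\|^2\ge\rho_M(a^\setX)^2-c\epsilon$. Conversely, a small ball around any point with $\Delta<0$ lies in the error region for small $\sigma$. The lower and upper limits of $-2\sigma^2\ln\PEP$ thus lie between $\rho_M(a^\setX)^2$ and $(a^\setB)^2$. The worst-case loss is therefore also $\Loss_M$ for exact L-values, however ties are broken.

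\subsection{A Conjecture for $64$-QAM}

In \cite[Sec.~V-B]{Ivanov}, the two decoders are conjectured to be asymptotically equivalent for an Ungerboeck scheme with $8$-PAM, the BRGC, and the generator matrix $[1,1,0;\,0,23,27]$ in octal notation. This encoder maps the inputs $u_1(D)$ and $u_2(D)$ to the labels $[u_1,\ u_1+gu_2,\ (g+D^2)u_2]$, where $g=1+D^3+D^4$.

\begin{theorem}
For this scheme with a terminated encoder, $\Loss(\setB)\ge10\log_{10}(11/9)\approx0.87$~dB.
\end{theorem}

\begin{IEEEproof}
Number the points from $0$ to $7$. The binary digits of the transmitted number are $[u_1,\ gu_2,\ D^2u_2]$. Let $v$ be the difference of the second inputs of two codewords. If $v=0$, then $(a^\setX)^2\ge16$.

Otherwise, shift time so that $v$ has constant term one and degree $k$. Each position in the support of $D^2v$ adds at least $1$ to $(a^\setX)^2$. Each other position in the support of $gv$ adds at least $4$, and $0$ and $k+4$ are two such positions. If $v$ has weight at least three, the total is at least $11$. If $v=1$ or $v=1+D^k$, there is a third such position, namely $k+3$ if $k\ne1$ and $1$ if $k=1$. In all cases, $(a^\setX)^2\ge11$.

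Now let $\hxx$ be the codeword of the zero input, and let $\xxx$ be obtained from a single one in $u_1$. They differ in one position, where $x=1$ and $\hx=-7$. On $[-4,0]$,
\[
\Lambda_{1,-7}(y)=G(y)+G(4+y)=12y+24,
\]
which is negative for $y<-2$. Hence, $(a^\setB)^2\le9$.
\end{IEEEproof}

\section{Conclusions}

We determined the worst-case asymptotic loss of bit-wise decoding for every square QAM constellation with the BRGC, for both max-log and exact L-values. For $16$-QAM, it is $1.623$~dB, which corrects the $1.25$~dB obtained from the ZcMod model. For larger constellations, it grows to a limit of $7.243$~dB, and linear codes come arbitrarily close to the worst case for each size.

The zero-loss conditions for $16$-QAM hold without approximation, but a standard trellis code for $64$-QAM has a positive loss. Characterizing the codes with zero loss for $M\ge8$ and finding the worst-case loss averaged over fading remain open.

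\end{document}
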